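\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Rank two representations of fundamental groups of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible plane curve with nodes and cusps, of any degree,
is of torus type if and only if its fundamental group has a Zariski dense
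representation in $\PGL_2(\C)$. For irreducible curves with prescribed types of
simple or unibranch singularities, all dense representations not explained by
an equation $p^a+q^b=0$ have their traces in one cyclotomic ring, independent
of the degree. For an arbitrary curve, dense representations that do not come
from pencils are distinguished by their restrictions to the singular points.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Principal results}
Let $B=\{f=0\}\subset\PP^2$ be a reduced complex curve of degree~$d$. Put
$U=\PP^2\smallsetminus B$ and $G=\pi_1(U)$. A \emph{torus structure of type
$(a,b)$} on an irreducible curve~$B$ is an identity $f=p^a+q^b$, where $p$, $q$
are forms and $a,b\ge2$ are coprime. It induces an epimorphism
$G\twoheadrightarrow\Z_a*\Z_b$. The curve is of \emph{torus type} if it has a
structure of type $(3,2)$; then $G$ maps onto
$\Z_3*\Z_2\cong\mathbb B_3/(\sigma_1\sigma_2)^3\cong\PSL_2(\Z)$.

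Starting with O.~Zariski's six-cuspidal sextic~\cite{Z}, the groups of many
sextics of torus type have been computed. Those with two $\mathbf E_6$ points
are treated by A.~Degtyarev in~\cite{D2}, which is our point of departure.
Behind such computations lies a general question: \emph{does a large
fundamental group force a special equation?} In degree six there is a precise
answer, conjectured by M.~Oka and proved in~\cite{D1}: an irreducible sextic is
of torus type if and only if its Alexander polynomial is nontrivial. In higher
degrees this criterion fails, even for curves with nodes and cusps. A
nontrivial Alexander polynomial yields only a relation $fh^6=p^3+q^2$,
see~\cite{CL}, and $h$ cannot always be removed, see~\cite{Kl}.

We show that the criterion holds in all degrees once the Alexander polynomial
is replaced with representations in $\PGL_2(\C)$. Call
$\rho\colon G\to\PGL_2(\C)$ \emph{dense} if its image is Zariski dense. If $B$
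is irreducible, $H_1(U)$ is finite, and this merely means that the image is not
virtually abelian.

\begin{theorem}\label{th.cusps}
Let $B$ be an irreducible plane curve whose singular points are nodes and
ordinary cusps. The following conditions are equivalent:
\begin{enumerate}
\item $B$ is of torus type;
\item $G$ maps onto $\PSL_2(\Z)$;
\item $G$ maps onto $\PSL_2(\FF_\ell)$ for infinitely many primes~$\ell$;
\item $G$ has a dense representation in $\PGL_2(\C)$.
\end{enumerate}
Moreover, every dense representation factors through the epimorphism induced by
a torus structure of type $(3,2)$.
\end{theorem}

Theorem~\ref{th.cusps} is proved in Section~\ref{proof.cusps}. It becomes false
as soon as tacnodes are allowed, see Section~\ref{s.examples}. Nevertheless,
the traces of the additional representations are controlled uniformly in the
degree. For $g\in\PGL_2(\C)$, put $\tau(g)=(\tr g)^2/\det g$.

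\begin{theorem}\label{th.uniform}
Let $\Sigma$ be a finite set of topological types of plane curve singularities,
each of them simple or unibranch. There is an integer $M=M(\Sigma)$ with the
following property. If $B$ is an irreducible curve of any degree, with any
number of singular points, all of types in~$\Sigma$, then each dense
representation $\rho$ of~$G$ either
\begin{enumerate}
\item factors through the epimorphism induced by a torus structure, or
\item satisfies $\tau(\rho(g))\in\Z[e^{2\pi i/M}]$ for all $g\in G$.
\end{enumerate}
\end{theorem}

This theorem is proved in Section~\ref{proof.uniform}. Our last result needs no
assumption on the curve. Call $\rho$ \emph{fibered} if it is trivial on the
generic member of a pencil, see Section~\ref{s.pencils}. The \emph{local group}
at a singular point of~$B$ is the fundamental group of the complement of~$B$ in
a Milnor ball.

\begin{theorem}\label{th.local}
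Let $B$ be any reduced plane curve, and let $\rho_1$, $\rho_2$ be dense
representations of~$G$ that are not fibered. If their restrictions to each
local group are conjugate, then $\rho_1$ and $\rho_2$ are conjugate.
\end{theorem}

Theorem~\ref{th.local} is proved in Section~\ref{proof.local}.

The closest earlier results are due to K.~Corlette and C.~Simpson~\cite{CS} and
to F.~Loray, J.~V.~Pereira, and F.~Touzet~\cite{LPT}: on any smooth
quasi-projective variety, a dense representation comes from an orbifold curve
or from a polydisk Shimura variety. Our proofs rest on this dichotomy, which by
itself does not restrict the orbifolds or Shimura varieties that occur. The
passage from an epimorphism onto a free product to a pencil with multiple
fibers is studied in~\cite{AC}.

All our results are confined to rank two. They do not classify the groups of
plane curves, and the method does not extend to higher rank, where the identity
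$T^2=0$ of Proposition~\ref{prop.T} is lost.

\subsection{Contents of the paper}
In \S\ref{S.prelim}, we recall the facts on pencils and period maps that are
used below. In \S\ref{S.class}, a period map is assigned an isotropic class~$T$
on a blow-up of the plane. This class can be read off the singular points,
whence Theorem~\ref{th.local}. In \S\ref{S.torus}, we give a numerical
condition on~$T$ that produces a torus structure, and we check it for nodes and
cusps. In \S\ref{S.Galois}, the same condition is obtained for meridians of
large order, by letting the Galois group move~$T$ along a line of isotropic
classes. Examples conclude the paper.

\section{Pencils and period maps}\label{S.prelim}

Throughout, $X\to\PP^2$ is the minimal blow-up on which the reduced total
transform $D$ of~$B$ has normal crossings and smooth components, and $H$ is the
pull-back of the class of a line. For a component~$A$ of~$D$, let $G_A$ be the
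fundamental group of the complement of~$D$ in a regular neighborhood of~$A$.
The positive meridian $\gamma_A$ is central in~$G_A$. The homomorphism
$G_A\to G$ is defined up to conjugation; if $A$ is exceptional, it factors
through a local group.

We often use the fact that nontrivial elements of $\PSL_2(\R)$ have abelian
centralizers. Hence, each nontrivial abelian subgroup lies in a unique maximal
one. Up to conjugation, the latter consists of the rotations, translations, or
dilations of the upper half-plane~$\HH$, and its normalizer is metabelian.

\subsection{Pencils}\label{s.pencils}
By a \emph{pencil} we mean one whose generic member $Z$ is reduced and
irreducible. For $t\in\PP^1$, let $m_t$ be the greatest common divisor of the
multiplicities of the components of the member~$Z_t$ that are not in~$B$; put
$m_t=\infty$ if there are none. Let $\Gamma$ be the orbifold fundamental group
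of $\PP^1$ with these weights. With the base points removed from~$Z$, one has
an exact sequence (see \cite[Lemma~4.2]{CKO} and \cite{AC})
\begin{equation}\label{eq.exact}
\pi_1(Z\cap U)\to G\to\Gamma\to1.
\end{equation}
Thus, $\rho$ is fibered by the pencil if and only if it factors
through~$\Gamma$.

\begin{lemma}\label{lem.pencil}
Let $\rho$ be dense.
\begin{enumerate}
\item A pencil has at most two multiple members, and their multiplicities are
coprime.
\item If $\rho(\pi_1(Z\cap U))$ is not Zariski dense, it is trivial.
\item The representation $\rho$ is fibered by at most one pencil.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{eq.exact} to $B=\varnothing$: the group $\Gamma$ must be
trivial. In~(2), the Zariski closure is normal in the simple group
$\PGL_2(\C)$. In~(3), the generic member of a second pencil dominates the base
of the first, so that its fundamental group has image of finite index
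in~$\Gamma$. Then $\rho(G)$ would be finite.
\end{proof}

\begin{lemma}\label{lem.triangle}
Let $B$ be irreducible, and let $\rho$ be dense and fibered. Then $\Gamma$ is a
hyperbolic triangle group of type $(a,b,n)$ with $a,b<\infty$. If $n=\infty$,
then $G\to\Gamma$ is induced by a torus structure of type $(a,b)$. Otherwise, a
meridian of~$B$ has order~$n$ in~$\Gamma$.
\end{lemma}

\begin{proof}
A meridian of~$B$ normally generates~$G$, so it survives in~$\Gamma$. Hence,
$B$ lies in a member $Z_\infty$, with some multiplicity~$k$. Put $n=m_\infty$.
As $\Gamma$ is not virtually abelian, it is hyperbolic, with at least three
weights greater than~$1$. By Lemma~\ref{lem.pencil}(1), there are exactly two
multiple members, $p^a$ and~$q^b$, and $Z_\infty$ is not one of them. If
$n=\infty$, it follows that $Z_\infty=B$, and $f=p^a+q^b$ after rescaling.
Otherwise, $k$ is prime to~$n$.
\end{proof}

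\subsection{Hyperbolic representations}
Call a dense representation $\rho$ \emph{hyperbolic} if, after a conjugation,
\begin{itemize}
\item it takes values in $\PSL_2(\R)$,
\item there is a nonconstant $\rho$-equivariant holomorphic map
$\varphi\colon\tilde U\to\HH$ from the universal covering (the \emph{period
map}), and
\item each $\rho(\gamma_A)$ is parabolic or of finite order.
\end{itemize}
Call $\rho$ \emph{unitary} if its image is relatively compact. We say that
$\rho$ is \emph{of Hodge type} if each Galois conjugate $\rho^\sigma$,
$\sigma\in\operatorname{Aut}\C$, is hyperbolic or unitary.

An irreducible polarized complex variation of Hodge structure of rank two is
either unitary or given by a nonconstant period map to~$\HH$. On a smooth
quasi-projective variety, the local system of a polarized variation is
semisimple, and an irreducible local system carries at most one such variation,
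up to a shift of the indices, see \cite[1.11--1.13]{De}. In particular, the
period map is determined by the representation.

\begin{theorem}[{\cite[Theorem~A]{LPT}, \cite[Theorems~1, 2, and
\S\S7--8]{CS}}]\label{th.CS}
Let $V$ be a smooth quasi-projective variety. Consider a Zariski dense
representation $\pi_1(V)\to\SL_2(\C)$ whose projectivization does not factor
through a morphism to an orbifold curve. Then it is quasi-unipotent at
infinity, its traces are integers of a number field, and it underlies a
polarized complex variation of Hodge structure.
\end{theorem}

\begin{proposition}\label{prop.Hodge}
A dense representation $\rho$ that is not fibered is of Hodge type and has a
hyperbolic Galois conjugate. All $\tau(\rho(g))$ are algebraic integers.
\end{proposition}

\begin{proof}
By Selberg's lemma, $\rho$ lifts to $\SL_2(\C)$ on a normal subgroup
$G'=\pi_1(U')$ of finite index. Suppose that $\rho$ is trivial on the generic
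fiber of a map, with irreducible generic fiber, from $U'$ to a curve. As in
Lemma~\ref{lem.pencil}(3), this fibration is unique. Therefore, it is invariant
under $G/G'$ and descends to a pencil. The image of $\pi_1(Z\cap U)$ is finite,
hence trivial, contrary to the assumption.

Thus, Theorem~\ref{th.CS} applies to the lift and to all its Galois conjugates.
Integrality and quasi-unipotence pass from $G'$ to~$G$. If all conjugates were
unitary, the lift would have finitely many traces, and its image would be
finite by Burnside's theorem.

Consider a conjugate that is not unitary, and denote it again by~$\rho$. We may
assume that $\rho(G')\subset\PSL_2(\R)$, with a $G'$-equivariant period
map~$\varphi$. For $g\in G$, the element $\rho(g)$ and its complex conjugate
induce the same automorphism of the dense group $\rho(G')$, so that $\rho(g)$
is real. By the uniqueness of the period map,
$\varphi\circ g=\rho(g)\circ\varphi$. Hence $\rho(g)$ preserves~$\HH$, and
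$\rho$ is hyperbolic.
\end{proof}

\begin{lemma}\label{lem.uniformizing}
In the setting of Lemma~\ref{lem.triangle}, let
$\rho_0\colon G\to\Gamma\subset\PSL_2(\R)$ be given by the uniformization of
the base. Then $\rho_0$ is hyperbolic. If $n<\infty$, it is of Hodge type.
\end{lemma}

\begin{proof}
The period map is the lift of the pencil, and each $\gamma_A$ goes to a power
of a small loop in the base. If $n<\infty$, each Galois conjugate is pulled
back from an irreducible representation of the group of the thrice punctured
sphere, with local monodromies of finite order. Such a representation is
hypergeometric. It is rigid, and so it underlies a polarized variation,
see~\cite{Si}. The period maps, being bounded in the disk model, extend across
the special members and the base points.
\end{proof}

\section{The class of a hyperbolic representation}\label{S.class}

\subsection{The construction}
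Let $\rho$ be hyperbolic. Consider an irreducible curve $A\subset X$ which
either is not in~$D$ or satisfies $\rho(\gamma_A)=1$. By Riemann's extension
theorem and the maximum principle, $\varphi$ induces a multivalued map
$\varphi_A$ to~$\HH$, defined on $A$ minus the other components of~$D$. Let
$\operatorname{area}(A)$ be the area of~$A$ in the pull-back of the metric of
curvature~$-1$. The next statement is assembled from standard Hodge theory.

\begin{proposition}\label{prop.T}
There is a unique class $T=T(\rho)\in H^2(X;\Q)$ such that
\begin{enumerate}
\item $T\cdot A=\operatorname{area}(A)/2\pi$ for each curve $A$ as above;
\item $T\cdot A=0$ for each component $A$ of~$D$ with $\rho(G_A)$ abelian;
\item $T^2=0$ and $T\cdot H>0$.
\end{enumerate}
If $T(\rho_1)\cdot T(\rho_2)=0$, then the period maps satisfy
$d\varphi_1\wedge d\varphi_2=0$.
\end{proposition}

\begin{proof}
Uniqueness follows from~(1). The preimage of $\rho(G)$ in $\SL_2(\R)$ has a
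neat normal subgroup of finite index. Let $U'\to U$ be the corresponding Galois
covering, with group~$\Delta$. Normalize $X$ in~$U'$ and take the minimal
resolution of the resulting cyclic quotient singularities. We obtain a map
$\pi\colon Y\to X$ and a normal crossing divisor $D'=\pi^{-1}(D)$.

On $U'$, the map $\varphi$ defines a polarized real variation of weight one
with unipotent local monodromy. By Schmid's nilpotent orbit theorem~\cite{Sch},
its canonical extension $\mathcal V$ fits into an exact sequence of vector
bundles
\[
0\to L\to\mathcal V\to L^{-1}\to0.
\]
Near a point of $D'=\{z_1z_2=0\}$ or $\{z_1=0\}$ one has, up to a M\"obius
transformation,
\begin{equation}\label{eq.orbit}
\varphi=c_1\log z_1+c_2\log z_2+(\text{a holomorphic function}),
\qquad c_i\in\C.
\end{equation}
The residues of the connection are nilpotent, so the rational Chern classes
of~$\mathcal V$ vanish \cite[Appendix~B]{EV}. Hence, $\lambda=2c_1(L)$ has
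$\lambda^2=0$. The Chern form of $L^2$ is the pull-back of the area form
divided by $2\pi$, and integrals of products of such forms compute intersection
numbers, see \cite[Corollary~5.23]{CKS} and \cite[Theorem~5.1]{Ko}. Thus,
$\lambda\cdot C=\operatorname{area}(C)/2\pi$ whenever the monodromy about a
curve $C\subset Y$ is trivial.

Let $C\subset D'$ be a component whose punctured neighborhood has abelian
monodromy. We claim that $\lambda\cdot C=0$. If the monodromy about $C$ is
nontrivial, \eqref{eq.orbit} shows that the residue is an isomorphism
$L|_C\to L^{-1}|_C$, and we are done. Otherwise, the monodromy of $\varphi_C$
consists of rotations, translations, or dilations. Accordingly, $|\varphi_C|$
(in the disk model), $-\operatorname{Im}\varphi_C$, or $\arg\varphi_C$ is a
single valued subharmonic function, bounded above, on a compact curve with
finitely many punctures. It is constant, and then so is~$\varphi_C$.

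The claim applies to the curves contracted by~$\pi$, as they lie over crossing
points of~$D$. Since $\lambda$ is also $\Delta$-invariant, one has
$\lambda=\pi^*T$ for a rational class~$T$. Properties (1)--(3) follow; for
$T\cdot H>0$, apply (1) to a generic line. Finally, on a common covering,
$T(\rho_1)\cdot T(\rho_2)$ is a positive multiple of the integral of the product
of the two pulled back area forms. This product is nonnegative and vanishes
exactly where $d\varphi_1\wedge d\varphi_2$ does.
\end{proof}

\subsection{The exceptional curves}
Let $S=S(\rho)$ be the set of exceptional curves $E$ such that $\rho(G_E)$ is
nonabelian. This set is invariant under Galois conjugation. It is nonempty, for
otherwise $T$ would be a multiple of~$H$. For $E\in S$, the group $\rho(G_E)$
is not relatively compact. Its center is trivial, so that $\rho(\gamma_E)=1$,
and it has no fixed point in~$\HH$, so that $\varphi_E$ is nonconstant. By
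semisimplicity, $\rho|_{G_E}$ is irreducible. The uniqueness of the period map
gives the following statement.

\begin{lemma}\label{lem.local}
If $E\in S$, the number $T\cdot E$ is positive and depends only on the
conjugacy class of $\rho|_{G_E}$ in $\PGL_2(\C)$. \qed
\end{lemma}

For a component $A$ of~$D$, let $r(A)\in[0,1)$ be the rotation number of
$\rho(\gamma_A)$. That is, $\rho(\gamma_A)$ is a rotation through $2\pi r(A)$,
or it is parabolic and $r(A)=0$.

\begin{lemma}\label{lem.area}
Let $E\in S$ meet the rest of~$D$ at three points, lying on components $A_1$,
$A_2$, $A_3$, not necessarily distinct. Then
\[
T\cdot E=1-r(A_1)-r(A_2)-r(A_3)>0,
\]
and the three meridians act as the rotations about the vertices of a hyperbolic
triangle with angles $\pi r(A_i)$.
\end{lemma}

Here, a rotation about an ideal vertex is a parabolic element.

\begin{proof}
Near each point $x\in E$, either $\varphi_E=z^{\theta_x}\cdot(\text{a unit})$
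in the disk model, with $\theta_x>0$, or the monodromy is parabolic and the
induced metric has a cusp; in the latter case put $\theta_x=0$. At the three
special points, $\theta_x\equiv r(A_i)\bmod\Z$; elsewhere $\theta_x$ is a
positive integer. The Gauss--Bonnet formula reads
\[
0<T\cdot E=-2+\sum_x(1-\theta_x).
\]
Hence, $\theta_x=r(A_i)$ at the special points and $\theta_x=1$ elsewhere. A
conformal hyperbolic metric with given cone angles is unique, so our metric is
that of a doubled triangle.
\end{proof}

\subsection{Proof of Theorem~\ref{th.local}}\label{proof.local}
The computation with Schwarzian derivatives in the next proof is the known
argument for the uniqueness of a transverse projective structure,
cf.~B.~Sc\'ardua~\cite{Sc} and~\cite{LPT}.

\begin{lemma}\label{lem.unique}
Let $\rho_1$, $\rho_2$ be hyperbolic, with $T(\rho_1)=T(\rho_2)$. If $\rho_1$
is not fibered, then $\rho_1$ and $\rho_2$ are conjugate.
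\end{lemma}

\begin{proof}
By Proposition~\ref{prop.T}, near a generic point one has
$\varphi_2=\psi(\varphi_1)$ for a holomorphic function~$\psi$. Choose affine
coordinates $(x,y)$ with $\partial_x\varphi_1\not\equiv0$. The Schwarzian
derivatives $s_i=\{\varphi_i,x\}$ and the form
$\omega=d\varphi_1/\partial_x\varphi_1$ are single valued. By~\eqref{eq.orbit},
they are rational. The chain rule gives
\[
(s_2-s_1)\,\omega^2=\{\psi,\varphi_1\}\,d\varphi_1^2.
\]
If $s_1=s_2$, then $\psi$ is a M\"obius transformation, and it conjugates
$\rho_1$ to~$\rho_2$.

Otherwise, $u=\int\sqrt{s_2-s_1}\,\omega$ is locally a function of~$\varphi_1$,
and analytic continuation changes $u$ to $\pm u+\mathrm{const}$. The function
\[
g=\{\varphi_1,u\}=\frac{s_1-\{u,x\}}{s_2-s_1}
\]
is rational and is locally a function of~$\varphi_1$. If $g$ is constant,
$\varphi_1$ is a M\"obius function of $u$ or of $e^{cu}$ for a constant~$c$.
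Then $\rho_1(G)$ is solvable, which is impossible. If $g$ is not constant, the
components of its level curves form a pencil along which $\varphi_1$ is
constant. Then $\rho_1(\pi_1(Z\cap U))$ fixes a point of~$\HH$, and $\rho_1$ is
fibered by Lemma~\ref{lem.pencil}(2), again a contradiction.
\end{proof}

Let $\rho_1$, $\rho_2$ be as in Theorem~\ref{th.local}. By
Proposition~\ref{prop.Hodge}, after applying one automorphism of~$\C$ to both,
we may assume that $\rho_1$ is hyperbolic. Since $S(\rho_1)\ne\varnothing$, the
representation $\rho_2$ is not unitary, so it is hyperbolic as well. By
Proposition~\ref{prop.T}(2) and Lemma~\ref{lem.local}, the classes $T(\rho_1)$
and $T(\rho_2)$ have the same intersection numbers with all exceptional curves.
These numbers, together with the conditions $T^2=0$ and $T\cdot H>0$, determine
a class in $H^2(X;\Q)$. It remains to apply Lemma~\ref{lem.unique}. \qed

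\section{Torus structures}\label{S.torus}

\subsection{A numerical criterion}
From now on, $B$ is irreducible and $R\subset X$ is its proper transform. Let
$\rho$ be hyperbolic, and put $\alpha=r(R)$. Since $\gamma_R$ normally
generates~$G$, one has $\rho(\gamma_R)\ne1$. Hence, $\rho(G_R)$ is abelian and
$T\cdot R=0$.

Define a $\Q$-divisor
\[
F=R+\sum k_AA,
\]
the sum running over the exceptional curves $A\notin S$, by the condition that
$F\cdot A=0$ for all these curves. We also put $k_R=1$ and $k_E=0$ for
$E\in S$. The intersection matrix of the exceptional curves is negative
definite. Therefore, $k_A$ lies between $0$ and the multiplicity of~$A$ in the
total transform of~$B$, and $k_A>0$ if and only if $A$ is joined to~$R$ by a
chain of components not in~$S$. In particular, $\supp F$ is connected. As $D$
is connected and $S\ne\varnothing$, one has $F\cdot E>0$ for some $E\in S$.
Thus, the class
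\[
F'=F-\frac{F\cdot R}{d}\,H
\]
is nonzero. It is orthogonal to all components of~$D$ not in~$S$, and
$F'\cdot E=F\cdot E$ for $E\in S$. Note that the components of~$D$ span
$H^2(X;\Q)$.

The use of Totaro's theorem in the next proof is modelled on~\cite{LPT}.

\begin{proposition}\label{prop.criterion}
Assume that
\begin{enumerate}
\item $T$ is proportional to~$F'$, and
\item of any two intersecting components of $\supp F$, at least one has
$\rho(\gamma_A)\ne1$.
\end{enumerate}
Then $F$ is a fiber of a morphism $X\to\PP^1$ whose pencil is that of a torus
structure on~$B$, and $\rho$ is fibered by this pencil.
\end{proposition}

\begin{proof}
By (1), one has $F'^2=0$ and $F'\cdot H\ne0$. Since $F'\cdot F=0$, the identity
\[
0=F'^2=-\frac{F\cdot R}{d}\,(F'\cdot H)
\]
shows that $F'=F$. Thus, $T$ is a positive multiple of the effective
divisor~$F$, and $F^2=0$.

Let $\Lambda\subset\rho(G)$ be the monodromy group of a regular neighborhood of
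$\supp F$ with $D$ removed. By~(2), each group $\rho(G_A)$, $A\subset\supp F$,
is nontrivial and abelian, so it lies in a unique maximal abelian subgroup.
Again by~(2), these subgroups agree at the crossing points. They form a locally
constant family over the neighborhood, and hence $\Lambda$ normalizes one of
them. It follows that $\Lambda$ is metabelian.

The group $\rho(G)$ is residually finite and not solvable. Therefore, it has a
finite quotient in which the image of $\Lambda$ has index at least three:
otherwise, all its finite quotients would be solvable of length at most three.
Let $\pi\colon Y\to X$ be a smooth model of the corresponding covering. The
divisor $\pi^*F$ has at least three connected components. Each has square zero
and is orthogonal to $\pi^*F$, so they are all proportional to $\pi^*F$ by the
Hodge index theorem.

B.~Totaro's theorem \cite[Theorem~2.1]{T} states that three pairwise disjoint
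connected effective divisors with proportional classes on a smooth projective
variety are rational multiples of fibers of a morphism to a curve. The image
$C\subset X$ of a generic fiber is disjoint from $\supp F$ and numerically
proportional to~$F$. As $X$ is rational, some multiples of $C$ and~$F$ are
linearly equivalent. By Stein factorization we get a morphism $X\to\PP^1$ with
connected fibers that contracts~$F$. Since $F^2=0$, Zariski's lemma shows that
$kF$ is a whole fiber for some integer $k\ge1$.

The class $T$ vanishes on the fibers, so $\varphi$ is constant along them. By
Lemma~\ref{lem.pencil}(2), $\rho$ is fibered by the resulting pencil on~$\PP^2$.
One of its members is~$kB$. Hence, $n=\infty$ in Lemma~\ref{lem.triangle}, and
its proof shows that $k=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.cusps}}\label{proof.cusps}
First, let $\rho$ be hyperbolic. Over a node there is one exceptional curve,
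meeting $R$ twice. Over a cusp there are three curves $E_1$, $E_2$, $E$, of
squares $-3$, $-2$, $-1$, respectively. The curve $E$ meets $E_1$, $E_2$,
and~$R$, and $G_E$ is generated by the meridians, with the relations
\begin{equation}\label{eq.cusp}
\gamma_{E_1}^3=\gamma_{E_2}^2=\gamma_E=\gamma_{E_1}\gamma_{E_2}\gamma_R.
\end{equation}
The groups $G_A$ of all other exceptional curves are abelian. Thus, $S$
consists of the curves $E$ over some of the cusps.

Let $E\in S$. Then $\rho(\gamma_E)=1$ and, the image being nonabelian,
$\rho(\gamma_{E_1})$ and $\rho(\gamma_{E_2})$ have orders exactly $3$ and~$2$.
Lemma~\ref{lem.area} excludes the value $r(E_1)=\frac23$ and gives
\begin{equation}\label{eq.sixth}
T\cdot E=1-\tfrac13-\tfrac12-\alpha=\tfrac16-\alpha>0.
\end{equation}
This number is the same for all $E\in S$. On the other hand, $F\cdot E=1$.
Hence, $T=(\frac16-\alpha)F'$.

Condition (2) of Proposition~\ref{prop.criterion} holds as well. Indeed, each
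crossing point of $\supp F$ lies on $R$ or on a curve $E\notin S$ over a cusp.
In the latter case, \eqref{eq.cusp} gives $\rho(\gamma_E)=\rho(\gamma_R)^6$.
This element is nontrivial, since $\rho(\gamma_R)$ is parabolic or
$0<\alpha<\frac16$.

Thus, $\rho$ is fibered by the pencil of a torus structure of some type
$(a,b)$. Any $E\in S$ is a section of the morphism $X\to\PP^1$, so it meets
each fiber in a component of multiplicity one. In the fibers corresponding to
$p^a$ and~$q^b$, this component must be exceptional. Renaming, we may assume
that it is $E_1$ in the first fiber and $E_2$ in the second. The other
components of the first fiber that meet $E_1$ are not exceptional, so their
multiplicities are divisible by~$a$. As the fiber is orthogonal to~$E_1$, we
conclude that $a$ divides $E_1^2=-3$. Likewise, $b$ divides~$2$, and
$(a,b)=(3,2)$.

Now let $\rho$ be any dense representation. If it were not fibered, it would
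have a hyperbolic conjugate by Proposition~\ref{prop.Hodge}. We have just seen
that this conjugate is fibered, and then so is~$\rho$. Hence, $\rho$ is fibered
by a pencil. The representation $\rho_0$ of Lemma~\ref{lem.uniformizing} is
hyperbolic, so it is fibered both by this pencil and by that of a torus
structure of type $(3,2)$. The two pencils coincide by
Lemma~\ref{lem.pencil}(3). This proves the last assertion of the theorem and
the implication $(4)\Rightarrow(1)$.

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Assume~(3). A
nonprincipal ultraproduct of the fields $\bar\FF_\ell$ is isomorphic to~$\C$,
and the given epimorphisms yield a representation $G\to\PGL_2(\C)$. If it is
not dense, a subgroup $G_0\subset G$ of finite index fixes a point of
$\PP^1(\C)$. As $G_0$ is finitely generated, it then fixes a point of
$\PP^1(\bar\FF_\ell)$ for infinitely many of our primes. So the simple groups
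$\PSL_2(\FF_\ell)$, of unbounded order, have proper subgroups of bounded index,
which is absurd. Hence, (4) holds. \qed

\begin{remark}
In this proof, $F^2=d^2-6|S|$. Thus, exactly $d^2/6$ cusps have nonabelian
local monodromy. For curves without nodes, this is the threshold below which
$G$ is abelian by M.~V.~Nori's theorem~\cite{N}.
\end{remark}

\section{Galois conjugates}\label{S.Galois}

\subsection{Meridians of large order}
Fix $\Sigma$ as in Theorem~\ref{th.uniform}. In the resolution of a simple or
unibranch singularity, each exceptional curve meets the rest of~$D$ at three
points or fewer. If there are fewer, its group $G_A$ is abelian. Hence,
Lemma~\ref{lem.area} applies to every $E\in S$. Choose an integer
$N=N(\Sigma)>0$ divisible by all principal minors of the intersection matrices
of these resolutions and by all multiplicities of exceptional curves in the
total transforms. Then $NF$ is integral and $0\le k_A\le N$.

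\begin{lemma}\label{lem.rotation}
If $\rho$ is hyperbolic, then $r(A)\in k_A\alpha+\frac1N\Z$ for each component
$A$ of~$D$.
\end{lemma}

\begin{proof}
Put $\Theta=\sum r(A)A$. Let $A\notin S$ be exceptional. In $G_A$, the element
$\gamma_A^{-A^2}$ is the product of the meridians of the adjacent components.
The rotation number is additive modulo~$\Z$ on abelian subgroups of
$\PSL_2(\R)$, so $\Theta\cdot A\in\Z$. Thus, $\Theta-\alpha F$ is supported on
the exceptional curves not in~$S$ and has integral intersection numbers with
them. By Cramer's rule, $N(\Theta-\alpha F)$ is integral.
\end{proof}

\begin{proposition}\label{prop.large}
There is a number $M_0=M_0(\Sigma)$ with the following property. Let $\rho$ be
hyperbolic and of Hodge type, and let $\rho(\gamma_R)$ have finite order
$m>M_0$. Then $\rho$ is fibered by the pencil of a torus structure.
\end{proposition}

\begin{proof}
The number $\alpha$ has denominator~$m$. Assume that $m>3N^2$. Remove from $\R$
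all rational numbers with denominators at most $3N^2$, and let $I$ be the
remaining interval that contains~$\alpha$. Its length is at least $1/(9N^4)$.
For $\beta\in I$, put
\[
r_\beta(A)=r(A)+k_A(\beta-\alpha)\in k_A\beta+\tfrac1N\Z.
\]
A sum of at most three of these functions of~$\beta$ either is constant or
takes no integral value on~$I$. Hence, if $E\in S$ has neighbors $A_1$, $A_2$,
$A_3$, the inequalities
\[
r_\beta(A_i)\ge0,\qquad r_\beta(A_1)+r_\beta(A_2)+r_\beta(A_3)<1,
\]
valid for $\beta=\alpha$, hold throughout~$I$. For the same reason, $r(A)\ne0$
whenever $k_A>0$. This gives condition~(2) of Proposition~\ref{prop.criterion}.

The root of unity $\xi=e^{\pi i\alpha/N}$ has order at least~$m$. The
conjugates of a root of unity over a fixed number field become equidistributed
on the circle as its order grows. So, if $M_0$ is large in terms of~$N$, there
are three distinct values $\beta\in I$ for each of which some
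$\sigma\in\operatorname{Aut}\C$ fixes $e^{\pi i/N}$ and sends $\xi$ to
$e^{\pi i\beta/N}$. By Lemma~\ref{lem.rotation},
\[
\sigma\bigl(e^{\pi ir(A)}\bigr)=e^{\pi ir_\beta(A)}\quad\text{for all }A.
\]

The rotations about the vertices of a hyperbolic triangle with angles
$\pi\theta_i$ have lifts $g_i\in\SL_2(\R)$ with
\begin{equation}\label{eq.traces}
g_1g_2g_3=-1,\qquad\tr g_i=2\cos\pi\theta_i,
\end{equation}
and these traces determine the irreducible triple up to conjugation in
$\SL_2(\C)$. Therefore, for each $E\in S$, the restriction
$\rho^\sigma|_{G_E}$ is conjugate to the representation given by the triangle
with angles $\pi r_\beta(A_i)$. It is not unitary, and so $\rho^\sigma$ is
hyperbolic. By the uniqueness of the period map on~$E$,
\[
T(\rho^\sigma)\cdot E=1-\sum_ir_\beta(A_i)=T\cdot E-(\beta-\alpha)\,F\cdot E.
\]
The classes $T(\rho^\sigma)$, $T$, and $F'$ are orthogonal to the other
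components of~$D$. Hence,
\[
T(\rho^\sigma)=T-(\beta-\alpha)F'.
\]
The square of the right hand side is a polynomial of degree at most two
in~$\beta$ with three distinct roots. It follows that $F'^2=T\cdot F'=0$. By
the Hodge index theorem, $T$ is proportional to~$F'$, and
Proposition~\ref{prop.criterion} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th.uniform}}\label{proof.uniform}
Put $N'=N\cdot M_0!$. Let $\rho$ be a dense representation that does not factor
through a torus structure.

Assume that $\rho$ is not fibered. Statement~(2) of the theorem is Galois
invariant, so by Proposition~\ref{prop.Hodge} we may take $\rho$ hyperbolic. By
Proposition~\ref{prop.large}, the element $\rho(\gamma_R)$ is parabolic or has
order at most~$M_0$. By Lemma~\ref{lem.rotation}, all $r(A)$ lie in
$\frac1{N'}\Z$. Let $\sigma\in\operatorname{Aut}\C$ fix $e^{\pi i/N'}$. In view
of~\eqref{eq.traces}, the restrictions of $\rho$ and $\rho^\sigma$ to $G_E$ are
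conjugate for each $E\in S$. Hence, $\rho^\sigma$ is hyperbolic and
$T(\rho^\sigma)=T(\rho)$. By Lemma~\ref{lem.unique}, $\rho^\sigma$ is conjugate
to~$\rho$. Thus, the algebraic integers $\tau(\rho(g))$ are fixed by all
such~$\sigma$, and they lie in $\Z[e^{\pi i/N'}]$.

Assume now that $\rho$ is fibered. By Lemma~\ref{lem.triangle}, it factors
through a triangle group of type $(a,b,n)$ with $n<\infty$. Consider the
representation $\rho_0$ of Lemma~\ref{lem.uniformizing}. If $n>M_0$, then
Proposition~\ref{prop.large} and Lemma~\ref{lem.pencil}(3) show that $B$ is a
whole member of our pencil, contradicting $n<\infty$. So $n\le M_0$. Pick
$E\in S(\rho_0)$, and let $e\ge1$ be the degree of the pencil on~$E$. Comparing
the areas, we get
\[
e\Bigl(1-\frac1a-\frac1b-\frac1n\Bigr)=T(\rho_0)\cdot E
 \in(0,1]\cap\frac1{N'}\Z.
\]
The expression in parentheses is at least $1/42$, so $e\le42$. Hence,
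$1/a+1/b$ lies in a finite set depending on~$\Sigma$ only, and so does the
triple $(a,b,n)$. The traces on a subgroup
$\langle g_1,g_2\rangle\subset\SL_2(\C)$ are integral polynomials in $\tr g_1$,
$\tr g_2$, and $\tr g_1g_2$. Therefore,
$\tau(\rho(g))\in\Z[e^{\pi i/(abn)}]$ for all $g\in G$. It remains to take for
$M$ a common multiple of $2N'$ and of the finitely many numbers $2abn$. \qed

\subsection{Examples}\label{s.examples}
We show that Theorem~\ref{th.cusps} does not extend to tacnodes, and that $M$
must depend on~$\Sigma$. Let $k\ge4$ be a power of~$2$, let $z$ be a linear
form, and let $u$, $v$, $w$ be generic forms of degree~$k$. Take for $f$ the
discriminant of the cubic $z^kt^3+ut^2+vt+w$, that is,
\[
f=u^2v^2-4z^kv^3-4u^3w-27z^{2k}w^2+18z^kuvw.
\]
By Bertini's theorem, the singular points of~$B$ off the line $\{z=0\}$ are
ordinary cusps. On this line they are the $k$ points $\{u=0\}$, each of type
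$\mathbf A_{k-1}$.

To see that $B$ is irreducible, specialize to $u=x^k$, $v=y^k$, $w=z^k$. In the
chart $z=1$, we get the pull-back of the irreducible quartic
$u^2v^2-4u^3-4v^3+18uv=27$ under a Kummer covering. The pull-back is
irreducible, since each of the functions $u$, $v$ has a simple zero on the
quartic at which the other does not vanish.

The degree $4k$ is a prime power, so $B$ has no torus structure of any type. On
the other hand, one has the classical identity
\[
27z^{2k}f=4(u^2-3z^kv)^3-(2u^3-9z^kuv+27z^{2k}w)^2.
\]
It defines a nonconstant map from $U$, less finitely many points, to the
hyperbolic orbifold of type $(3,2,2k)$. This gives a dense representation
of~$G$ in which the meridian has order~$2k$. For $k=4$, the curve has only
cusps and tacnodes. As $k$ grows, the numbers $4\cos^2(\pi/2k)$ leave any fixed
cyclotomic field.

\end{document}
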